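\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KN}{[k]^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A dichotomy for symmetric families of vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

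\begin{abstract}
Given an $r$-uniform hypergraph $\HH$ on $[k]$, with repeated vertices allowed in edges, a family in $\KN$ is \emph{$\HH$-free} if no $r$ of its members form an edge of $\HH$ in every coordinate. We determine all $\HH$ for which symmetric $\HH$-free families must have vanishing density, and show that the density is then polynomially small. There are exactly three obstructions, coming from connectivity, convexity and divisibility. The theorems of Ellis and Narayanan on $3$-wise intersecting families, and of Eberhard, Kahn, Narayanan and Spirkl on intersecting families of vectors, each treat one kind of hypergraph, by means of sharp thresholds for monotone families. In general no monotonicity is available, and we instead transfer the problem to the product of a Gaussian space and a finite abelian group.
\end{abstract}

\maketitle

\section{Introduction}
The optimal families in the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, and in most of its descendants, are governed by a handful of coordinates. This led Babai and Frankl (see~\cite{frankl,ekns}) to ask how much is lost when all coordinates are required to look alike. Call $\A\subset\KN$ \emph{symmetric} if it is invariant under a transitive group of permutations of the $n$ coordinates. Frankl~\cite{frankl} conjectured that a symmetric $3$-wise intersecting family of subsets of $[n]$ has size $o(2^n)$; after work of Cameron, Frankl and Kantor~\cite{cfk} on the $4$-wise case, this was proved by Ellis and Narayanan~\cite{en}. Ellis, Kalai and Narayanan~\cite{ekn} treated uniform intersecting families. Eberhard, Kahn, Narayanan and Spirkl~\cite{ekns} showed that a symmetric family in $\KN$ in which any two vectors agree somewhere has polynomially small density when $k\ge3$, although it can have density $1/2$ when $k=2$. See~\cite{klm,chang} for later quantitative work.

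These results raise a general question: for which intersection conditions does symmetry force a family to be small? Here, we answer this for all conditions of the form `every $r$ members have a coordinate in which their multiset of entries is of a prescribed kind'.

Fix $k,r\ge2$ and a probability measure $\mu$ of full support on $[k]$, the uniform measure being the main example. An \emph{$r$-graph} is a set $\HH\subset[k]^r$ of \emph{edges} that is closed under permuting the $r$ entries; an edge may repeat a letter. We say that $\A\subset\KN$ is \emph{$\HH$-free} if there are no $x^1,\dots,x^r\in\A$, distinct or not, with $(x^1_i,\dots,x^r_i)\in\HH$ for all $i\in[n]$. These are the independent sets in the $n$th tensor power of $\HH$, as studied in~\cite{fgl}. Let
\[
 s_\HH(n)=\max\{\mu^n(\A):\A\subset\KN\text{ is symmetric and $\HH$-free}\}.
\]
If $\HH$ contains every constant tuple $(a,\dots,a)$, then only the empty family is $\HH$-free; otherwise we call $\HH$ \emph{nontrivial}. We call $\HH$ \emph{connected} if, whenever $[k]$ is split into two nonempty parts, some edge meets both. For a word $x$ over $[k]$, let $\vv(x)=\sum_i\ee_{x_i}\in\Z^k$ count the occurrences of each letter. The vectors $\vv(e)$ with $e\in\HH$ generate a convex cone $\mathcal C\subset\R^k$ and a lattice $\LL\subset\Z^k$. These data decide the question.

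\begin{theorem}\label{main}
A nontrivial $r$-graph $\HH$ satisfies $s_\HH(n)\to0$ if and only if
\begin{enumerate}[(a)]
\item $\HH$ is connected,
\item $\mu$ lies in the interior of $\mathcal C$ in $\R^k$, and
\item $r\Z^k\subset\LL$.
\end{enumerate}
In this case $s_\HH(n)=O(n^{-c})$ for some $c=c(\HH,\mu)>0$. If, in addition, some letter is repeated in no edge, then $s_\HH(n)=n^{-\Theta(1)}$.
\end{theorem}

We give three examples, the first two with $\mu$ uniform.

First, let $\HH$ consist of all tuples with distinct entries. The conditions hold exactly when $k>r$. For such $k$, every symmetric family of density at least $Cn^{-c}$ contains $r$ vectors no two of which agree anywhere. The case $r=2$ is the theorem of~\cite{ekns}, apart from the dependence of $c$ on $k$.

Second, let $\HH$ consist of the lines of the affine plane of order three. Subtracting a parallel class from the four lines through $a$ gives $3\ee_a\in\LL$, and all three conditions follow. So a symmetric subset of $\F_9^n$ of density at least $Cn^{-c}$ contains a three-term progression whose common difference has no zero coordinate. In $\F_3^n$ this is false, since (b) fails.

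Third, let $S\subset\{0,\dots,r\}$ be nonempty and not contain both $0$ and $r$. Consider symmetric families of subsets of $[n]$ in which no $r$ members cover every point a number of times lying in $S$. Their $p$-biased measure must tend to zero if and only if $\min S<pr<\max S$ and $\gcd(S-S)$ divides $r$ and every element of $S$. Frankl's conjecture is the case $r=3$, $S=\{0,1,2\}$, $p=1/2$.

In fact, we determine along which sequences of $n$ the density vanishes, and this can depend on the arithmetic of $n$. Call $\HH$ \emph{unobstructed} if it satisfies (a), (b) and
\begin{enumerate}
\item[(c$'$)] $r(\ee_a-\ee_b)\in\LL$ for all $a,b\in[k]$.
\end{enumerate}
By (b), $\LL$ then has finite index in $\Z^k$, so there is a least positive integer $q$ with $qr\ee_1\in\LL$; condition (c) says that $q=1$. Put $m(n)=n$ if $q=1$. Otherwise, let $m(n)$ be the minimum, over primes $p\mid q$, of the largest power of $p$ dividing $n$.

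\begin{theorem}\label{refined}
Let $\HH$ be a nontrivial $r$-graph. If $\HH$ is unobstructed, then there are $c,C>0$ such that
\[
 C^{-m(n)}\le s_\HH(n)\le C\,m(n)^{-c}
\]
for all $n$. Otherwise, $\liminf s_\HH(n)>0$.
\end{theorem}

The proofs in~\cite{en,ekn,ekns} enlarge the family to a monotone one and appeal to the sharp threshold theorem of Friedgut and Kalai~\cite{fk}, or a variant of it. This needs room to alter one vector of a forbidden configuration while the others stay fixed. In general there is no such room: in our second example, any two of the vectors determine the third. That example also shows that we must contend with families defined by linear equations, which are as far from monotone as can be.

Our approach is to show that, for the purpose of counting edges, a symmetric family is described by low-degree polynomials together with a system of linear forms over a finite abelian group. Symmetry is used twice. It allows us to choose the linear forms so that they generate a code of large minimum distance, and it makes the polynomials behave as if their inputs were Gaussian. We then find edges by combining a Gaussian reverse H\"older inequality with the cap set theorem.

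Section~\ref{sec:obs} contains the constructions and reduces both theorems to a counting statement. Section~\ref{sec:inv} proves the inverse theorem that produces the linear forms, and Section~\ref{sec:proof} proves the counting statement. Some open problems are collected in Section~\ref{sec:conc}.

\begin{remark}
For graphs, that is, for $r=2$, the qualitative theory of independent sets in powers is due to Dinur, Friedgut and Regev~\cite{dfr}. Mossel~\cite{mossel} counts configurations in sets of low influence when no nonconstant function of one entry of an edge is determined by the other entries. Beyond that setting, our strategy owes much to the work of Bhangale, Khot, Liu and Minzer on constraint satisfaction. They proved inverse theorems for three functions~\cite{bkm4,bklm6}, and for any number of functions in the absence of abelian structure~\cite{bklm7}; a `mixed' Gaussian and abelian invariance principle for three functions appears in~\cite{bkm5}. We borrow this mixed model, the use of coordinate swaps, and the passage from random restrictions to a global statement through small-set expansion and direct product testing. We need polynomial bounds, for every $r$ and with abelian structure present, which these papers do not give, so we prove what we need directly.
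\end{remark}

\section{Three obstructions}\label{sec:obs}

Throughout, $c,C>0$ and implied constants depend only on $\HH$ and $\mu$ unless we say otherwise, and may change from line to line. Let
\[
 \DD=\Bigl\{v\in\Z^k:\sum\nolimits_a v_a=0\Bigr\},\qquad \Gamma=\DD/(\DD\cap\LL),
\]
and let $\sigma(a)\in\Gamma$ be the class of $\ee_a-\ee_1$. The elements $\sigma(a)$ generate $\Gamma$, and $\sigma(a_1)+\dots+\sigma(a_r)$ takes the same value $\gamma$ on every edge. Condition (b) makes $\Gamma$ finite, and (c$'$) says that $r\Gamma=0$. Since $\gamma$ is the class of $\vv(e)-r\ee_1$ for any edge $e$, its order is $q$.

The second and third constructions below resemble the space and divisibility barriers to perfect matchings in hypergraphs~\cite{km}.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{refined}]
Fix a letter $a$ such that $(a,\dots,a)\notin\HH$.

Suppose (a) fails. Choose $U\subsetneq[k]$ containing $a$ such that no edge meets both $U$ and its complement. Identify $[n]$ with $\Z/n\Z$ and put $S(x)=\{i:x_i\in U\}$. A nontrivial rotation has at most $n/2$ orbits, so it fixes $S(x)$ with exponentially small probability. For the sets $S$ fixed by no nontrivial rotation, choose $\ell(S)\in S$ so that $\ell(S+i)=\ell(S)+i$. Let $\A$ consist of those $x$ for which $\ell(S(x))$ is defined and $x_{\ell(S(x))}=a$. This family is symmetric and has measure $\mu(a)/\mu(U)-o(1)$. Vectors that form an edge in every coordinate have the same set $S$, so if they all lay in $\A$, they would read $(a,\dots,a)$ in coordinate $\ell(S)$. Hence $\A$ is $\HH$-free.

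Suppose (b) fails. There is then a nonzero $\phi\in\R^k$ with $\langle\phi,\mu\rangle\le0$ and $\langle\phi,\vv(e)\rangle\ge0$ for all $e\in\HH$. The family $\{x:\langle\phi,\vv(x)\rangle<0\}$ is symmetric and $\HH$-free, and has measure at least $1/2-o(1)$ by the central limit theorem.

Now assume (b). For $h\in\Gamma$, the family $\A_h=\{x:\sum_i\sigma(x_i)=h\}$ is symmetric, and is $\HH$-free if $rh\ne n\gamma$. Its measure tends to $1/|\Gamma|$, because the values of $\sigma$ generate $\Gamma$ and include $0$. If (c$'$) fails, then a suitable $h$ exists for every $n$.

Next let $\HH$ be unobstructed. If $q=1$, the single vector $(a,\dots,a)$ gives $s_\HH(n)\ge C^{-n}$. If $q>1$, split $[n]$ into $m(n)$ equal blocks. Their common length is not divisible by $q$, so every family $\A_h$ on one block is $\HH$-free. Choose one of measure at least $1/|\Gamma|$ and require each block to lie in it. This gives $s_\HH(n)\ge|\Gamma|^{-m(n)}$.

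Finally, suppose that $b$ is repeated in no edge. We use the construction by runs from~\cite{ekn}; see also~\cite{klm}. Let $w=\lceil C\log n\rceil$, and take all vectors that have a cyclic interval of $w$ copies of $b$ but no cyclic interval of length $w$ avoiding $b$. Any two of these have $b$ in a common coordinate, so the family is $\HH$-free. For large $C$ and $n$, its measure is at least $\mu(b)^w(1-n(1-\mu(b))^w)\ge n^{-O(1)}$.
\end{proof}

From now on, $\HH$ is unobstructed. An interior point of $\mathcal C$ is a strictly positive combination of all the generators. Symmetrising such a combination for $\mu$ gives a probability measure $\nu$ with support exactly $\HH$, invariant under permuting the entries, all of whose marginals are $\mu$. For $f_1,\dots,f_r\colon\KN\to\mathbb C$, set
\[
 \Lambda(f_1,\dots,f_r)=\E\,f_1(x^1)\cdots f_r(x^r),
\]
where the columns $(x^1_i,\dots,x^r_i)$ are independent samples from $\nu$. We abbreviate $\Lambda(f,\dots,f)$ to $\Lambda(f)$.

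\begin{theorem}\label{count}
If $\HH$ is unobstructed and $\A\subset\KN$ is symmetric with $\mu^n(\A)=\alpha$, then
\[
 \Lambda(1_\A)\ge(\alpha/2)^C-C\,m(n)^{-c}.
\]
\end{theorem}

An $\HH$-free family has $\Lambda(1_\A)=0$, so this completes Theorem~\ref{refined}. It also completes Theorem~\ref{main}, since $m(n)=1$ for infinitely many $n$ when $q>1$.

\section{An inverse theorem}\label{sec:inv}

In this section we identify the functions that can make $\Lambda$ large. We start with standard notation, for which see~\cite{odonnell}.

Norms and inner products on $\KN$ refer to $\mu^n$, and a function is \emph{$1$-bounded} if its modulus never exceeds $1$. A \emph{$\beta$-random} set contains each coordinate independently with probability $\beta$. Let $P_I$ be the operator that averages over the coordinates in $I$. The noise operator $T_\rho$ is the expectation of $P_I$ over a $(1-\rho)$-random $I$. If $f=\sum_jf^{=j}$ is the orthogonal decomposition by degree, then $T_\rho f=\sum_j\rho^jf^{=j}$; we write $f^{\le t}=\sum_{j\le t}f^{=j}$. By hypercontractivity~\cite[Chapter~10]{odonnell}, for each $\rho\in[0,1)$ there is $p\in[4/3,2)$, independent of $n$, such that
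\begin{equation}\label{hyper}
 \langle T_\rho f,f\rangle\le\|f\|_p^2\qquad\text{for all }f\ge0.
\end{equation}
For $z\in[k]^{[n]\setminus J}$, we write $f_z$ for the corresponding restriction of $f$ to $[k]^J$.

A \emph{move} is a vector $(\ee_{b_1}-\ee_{a_1},\dots,\ee_{b_r}-\ee_{a_r})$, where $(a_1,\dots,a_r)$ and $(b_1,\dots,b_r)$ are edges.

\begin{lemma}\label{moves}
The moves generate the group $\{(v_1,\dots,v_r)\in\DD^r:\sum_jv_j\in\LL\}$.
\end{lemma}
\begin{proof}
If distinct letters $a,b$ lie in a common edge, we may put them in any two positions and transpose them. The resulting move has $\ee_a-\ee_b$ in one position, its negative in another, and zeros elsewhere. By connectivity, these moves generate all elements of $\DD^r$ with sum zero. The sums of general moves are the vectors $\vv(e)-\vv(e')$ with $e,e'\in\HH$, and these generate $\DD\cap\LL$.
\end{proof}

We regard $\chi\in\widehat\Gamma$ also as the function $\chi\circ\sigma$ on $[k]$, which is nonconstant unless $\chi$ is trivial. Lemma~\ref{moves} has the following consequences.
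\begin{enumerate}[(P1)]
\item If $\phi_1,\dots,\phi_r\colon[k]\to\R$ and $\sum_j\phi_j(a_j)$ is constant on $\HH$, then each $\phi_j$ is constant. Indeed, the moves span a subgroup of finite index in $\DD^r$.
\item If $\chi_1,\dots,\chi_r\in\widehat\Gamma$ and $\prod_j\chi_j(a_j)$ is constant on $\HH$, then $\chi_1=\dots=\chi_r$.
\end{enumerate}
Let $A$ be the self-adjoint Markov operator given by $Ag(a)=\E_\nu[g(a_2)\mid a_1=a]$. By (P1), it has no eigenvalue $\pm1$ on functions of mean zero, so its norm there is at most some $\theta\in(0,1)$. Using the same letter for its tensor powers, we have
\begin{equation}\label{pair}
 \langle Ag,g\rangle\le\langle T_\theta g,g\rangle\quad\text{and}\quad\|Ag\|_2^2\le\langle T_\theta g,g\rangle.
\end{equation}
When $r=2$, every $\chi\in\widehat\Gamma$ has $\|A\chi\|_2=1$, so $\Gamma$ is trivial.

A \emph{character} is an element $\chi\in\widehat\Gamma^n$, viewed as the function $\prod_i\chi_i(x_i)$ on $\KN$. Its \emph{weight} $|\chi|$ is its number of nontrivial coordinates, and $\dist$ denotes Hamming distance. We call $\chi$ \emph{$t$-heavy} for $f$ if $\|(\overline\chi f)^{\le t}\|_2\ge e^{-t}$. Our goal is the following.

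\begin{theorem}\label{inverse}
If $f_1,\dots,f_r$ are $1$-bounded and $|\Lambda(f_1,\dots,f_r)|\ge e^{-t}$, where $t\ge1$, then $f_1$ has a $Ct$-heavy character.
\end{theorem}

We first record that distant characters hardly interact.

\begin{lemma}\label{decay}
For each $\delta>0$ there is $c_\delta>0$ such that, whenever $\rho_1,\dots,\rho_r\in[0,1-\delta]$,
\begin{enumerate}[(i)]
\item $\|T_{\rho_1}(\chi T_{\rho_2}f)\|_p\le e^{-c_\delta|\chi|}\|f\|_p$ for $1\le p\le\infty$, and
\item $|\Lambda(\chi^1T_{\rho_1}f_1,\dots,\chi^rT_{\rho_r}f_r)|\le e^{-c_\delta\dist(\chi^j,\chi^{j'})}$ for all $j,j'$ and all $1$-bounded $f_1,\dots,f_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $T_{\rho_j}$ as an average of operators $P_{I_j}$, with the $I_j$ independent. In (i), each factor $\chi_i$ with $i\in I_1\cap I_2$ gets replaced by its mean. This has modulus at most $1-c$ if $\chi_i$ is nontrivial, so we gain a factor $(1-c\delta^2)^{|\chi|}$. In (ii), the same happens to $\prod_j\chi^j_i(x^j_i)$ when $i$ lies in every $I_j$, and we apply (P2).
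\end{proof}

We shall use the following elementary fact twice. If $\|f\|_2\le1$, and unit vectors $v_1,\dots,v_N$ satisfy $|\langle f,v_l\rangle|\ge\eta$ and $|\langle v_l,v_{l'}\rangle|\le\eta^2/2$ for $l\ne l'$, then
\begin{equation}\label{bessel}
 N\le2\eta^{-2}.
\end{equation}
Indeed, after adjusting phases, $N^2\eta^2\le\|\sum_lv_l\|_2^2\le N+N^2\eta^2/2$.

\begin{lemma}\label{few}
There is a constant $K$ such that, if $\|f\|_2\le1$ and $t\ge1$, then any set of $t$-heavy characters for $f$ at pairwise distances greater than $Kt$ has size at most $2e^{2t}$.
\end{lemma}
\begin{proof}
If $\chi$ is $t$-heavy, then $|\langle f,\chi u\rangle|\ge e^{-t}$ for a unit vector $u$ of degree at most $t$. Such a $u$ is the image under $T_{1/2}$ of a function of norm at most $2^t$. So Lemma~\ref{decay}(i) gives $|\langle\chi u,\chi'u'\rangle|\le4^te^{-c\dist(\chi,\chi')}$, and \eqref{bessel} applies.
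\end{proof}

The main step towards Theorem~\ref{inverse} is a version of it for random restrictions. We shall attach a reservoir of letters to each of $x^2,\dots,x^r$, large enough to carry out the addition law of $\Gamma$, and then use Fourier analysis on $\Gamma$.

\begin{lemma}\label{local}
There is a constant $\kappa\in(0,1)$ such that, under the hypotheses of Theorem~\ref{inverse},
\[
 \E_{J,z}\max_{\chi\in\widehat\Gamma^J}|\langle(f_1)_z,\chi\rangle|\ge e^{-O(t)},
\]
where $J$ is $\kappa$-random and $z\sim\mu^{[n]\setminus J}$.
\end{lemma}
\begin{proof}
Form disjoint sets $I,I'$ by putting each coordinate, independently, into $I$ with probability $(1-\theta)/2$ and into $I'$ with the same probability. Take $x'\sim\mu^n$, and let $x[S]$ be $x$ with its entries in $S$ replaced by those of $x'$. For $1$-bounded $F$, define
\[
 K_Fg(x)=\E\Bigl[g(x[I])\,F(x[I'])\,\overline{F(x[I\cup I'])}\Bigr].
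\]
This operator preserves $1$-boundedness. It is positive semidefinite: once we fix everything except $x_I$ and $x'_I$, the expectation defining $\langle K_Fg,g\rangle$ is a squared modulus.

\begin{claim}\label{box}
If $F,g_2,\dots,g_r$ are $1$-bounded, then $|\Lambda(F,g_2,\dots,g_r)|^4\le\langle K_FF,F\rangle$.
\end{claim}
\begin{proof}
Swapping $x^1$ and $x^2$ on a set $S\subset[n]$ preserves $\nu^n$. Hence $|\Lambda|$ is at most the $L^2$-norm of the average of $F(x^1)g_2(x^2)$ over all swaps. This averaging is an orthogonal projection. So, taking $S$ uniformly at random and writing $x^1=(u,w)$ and $x^2=(u',w')$ with $u,u'\in[k]^S$, we have
\[
 |\Lambda|^2\le\E\Bigl[F(u,w)\overline{F(u',w)}\;g_2(u',w')\overline{g_2(u,w')}\Bigr].
\]
For fixed $S,u,u'$, the expectation has modulus at most $\|Ag\|_2$, where $g=F(u,\cdot)\overline{F(u',\cdot)}$. By Cauchy--Schwarz and \eqref{pair},
\[
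 |\Lambda|^4\le\E\Bigl[F(u,w)\overline{F(u',w)}\,\overline{F(u,\tilde w)}F(u',\tilde w)\Bigr],
\]
where $\tilde w$ is obtained from $w$ by a step of $T_\theta$. For fixed $S,w,\tilde w$, this expectation is $\langle Ag',g'\rangle$ with $g'=F(\cdot,w)\overline{F(\cdot,\tilde w)}$. Replacing $A$ by $T_\theta$ does not decrease it, by \eqref{pair}, and turns the right side into $\langle K_FF,F\rangle$.
\end{proof}

Let $\ell$ be a large constant. We replace $f_2,\dots,f_r$ in turn by dual functions, a device that Manners~\cite{manners} calls stashing. Suppose that the current value of $|\Lambda|$ is at least $\eps$. As a function of its $j$th argument, $\Lambda$ has the form $\langle\,\cdot\,,F\rangle$ with $F$ being $1$-bounded, and $\|F\|_2\ge\eps$. Taking that argument to be $F$, Claim~\ref{box} and the symmetry of $\nu$ give $\langle K_FF,F\rangle\ge\eps^8$. Positive semidefiniteness and Jensen's inequality then give $\langle K_F^\ell F,F\rangle\ge\eps^{8\ell}$. After $r-1$ such steps, we have $1$-bounded $F_2,\dots,F_r$ with
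\begin{equation}\label{stash}
 \Lambda(f_1,K_{F_2}^\ell F_2,\dots,K_{F_r}^\ell F_r)\ge e^{-O(t)}.
\end{equation}

Written out, $K_F^\ell F(x)$ is the expectation of $\prod_{l=1}^{\ell+1}F(y^l)\prod_{l=1}^{\ell}\overline{F(z^l)}$ for certain random vectors $y^l,z^l$. These are generated from $x$ independently in each coordinate, by a rule that does not depend on $F$. Suppose that in some coordinate $x$ has the letter $a$, the $y^l$ spell the word $Y\in[k]^{\ell+1}$, and the $z^l$ spell $Z\in[k]^\ell$. The possible outcomes are as follows.
\begin{quote}
The word $Z$ is arbitrary. Holding $a$, walk along $Z$ from left to right. At each position, either do nothing, or exchange the letter in hand with the letter there. Finally, append the letter in hand. The result is $Y$.
\end{quote}
The exchanges are the steps at which the coordinate lies in $I$.

Each coordinate in \eqref{stash} thus carries an edge $(a_1,\dots,a_r)$ and words $Y_j,Z_j$ generated from $a_j$ for $j\ge2$. Call $(a_1,Y_2,\dots,Y_r)$ its \emph{state} and $(Z_2,\dots,Z_r)$ its \emph{record}. Let $\Omega$ be the set of possible states, and join two states if they can occur with the same record.

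\begin{claim}\label{reservoir}
If $\ell$ is large enough, there are words $Y^h\in[k]^{\ell+1}$, $h\in\Gamma$, such that for each $h$ the states
\[
 \omega(a,h)=(a,Y^{h-\sigma(a)},Y^0,\dots,Y^0),\qquad a\in[k],
\]
lie in a single component of $\Omega$.
\end{claim}
\begin{proof}
Call $(a_1,Y_2,\dots,Y_r)$ \emph{rich} if each $Y_j$ contains every letter, and call $(\ee_{a_1},\vv(Y_2),\dots,\vv(Y_r))$ its \emph{type}. Given a rich tuple, take any edge $(a_1,\dots,a_r)$ beginning with $a_1$. Each $Y_j$ arises from $a_j$ and some word $Z_j$ by at most one exchange. So the tuple lies in $\Omega$, and it is joined to the state $(a_1,Z_2a_2,\dots,Z_ra_r)$, which has the same type.

Let $Z_j'$ be $Z_j$ with positions $l<l'$ transposed. Exchanging at both $l$ and $l'$ in $Z_j$ produces the same word as exchanging only at $l$ in $Z_j'$. So we can pass from $Z_ja_j$ to $Z'_ja_j$ within a component. It follows that rich states of the same type lie in the same component. Moreover, for any edge $(b_1,\dots,b_r)$, the state $(a_1,Z_2a_2,\dots,Z_ra_r)$ is joined to $(b_1,Z_2b_2,\dots,Z_rb_r)$. Regard the corresponding move as an arc from $a_1$ to $b_1$. We have shown that, from a rich state, we can add to the type any move whose arc starts at the current first letter.

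Fix representatives $v_h\in\DD$ of the elements $h\in\Gamma$, with $v_0=0$. By Lemma~\ref{moves}, each of the finitely many vectors
\[
 (\ee_b-\ee_a,\ v_{h-\sigma(b)}-v_{h-\sigma(a)},\ 0,\dots,0)
\]
is a sum of moves. By adding pairs of opposite moves, we may assume that their arcs form a connected digraph on $[k]$. The first component of the sum shows that this digraph has an Euler trail from $a$ to $b$. Now let $Y^0$ contain sufficiently many copies of every letter, and choose $Y^h$ with $\vv(Y^h)=\vv(Y^0)+v_h$. Following the trail leads from $\omega(a,h)$ to $\omega(b,h)$ through rich states.
\end{proof}

The left side of \eqref{stash} is the expectation of $\Phi$ times a $1$-bounded function of the records. Here $\Phi\colon\Omega^n\to\mathbb C$ is $f_1(x^1)$ times a $1$-bounded function of the words $Y_j$ in all coordinates. Let $R$ be the Markov operator on $\Omega$ that resamples the state given the record. By Cauchy--Schwarz, $\langle R^{\otimes n}\Phi,\Phi\rangle\ge e^{-O(t)}$.

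The operator $R$ is positive semidefinite, and the functions it fixes are those constant on components. If $\Pi$ is the orthogonal projection onto these functions, then $0\le R\le R'=(1-c)\mathrm{Id}+c\Pi$ for some $c>0$. Consequently
\[
 \langle (R')^{\otimes n}\Phi,\Phi\rangle\ge e^{-O(t)}.
\]
The law $\pi$ of two consecutive states of the stationary $R'$-chain gives positive mass to every pair in a common component. Let $\pi_0$ be the law of $(\omega(a,h),\omega(b,h))$, where $a,b\sim\mu$ and a uniform $h\in\Gamma$ are independent. By Claim~\ref{reservoir}, $\pi=\kappa\pi_0+(1-\kappa)\pi_1$ for some $\kappa\in(0,1)$ and some probability measure $\pi_1$. The first letter of the first state has law $\mu$ under $\pi$ and $\pi_0$, and hence under $\pi_1$.

Condition on the set $J$ of coordinates that use $\pi_0$, and on the pairs of states outside $J$. Let $z$ list the first letters of the first states outside $J$. The conditional contribution to the last inner product has the form
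\[
 \E_{h\in\Gamma^J}\Bigl[g'(h)\;\E_{x\sim\mu^J}\,(f_1)_z(x)\,g\bigl((h_i-\sigma(x_i))_{i\in J}\bigr)\Bigr]
\]
with $g,g'$ both $1$-bounded. The inner expectation applies to $g$ a convolution operator on $\Gamma^J$ whose eigenvalues are the numbers $\langle(f_1)_z,\chi\rangle$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse}]
Write $f=f_1$, and let $\eps=e^{-O(t)}$ be the bound in Lemma~\ref{local}. We remove the dependence of the character first on $z$, and then on the set of free coordinates. Put $\beta=\kappa/4$.

\begin{claim}\label{noz}
For a $\beta$-random $I$, we have $\E_I\max_{\chi\in\widehat\Gamma^I}\|P_I(\overline\chi f)\|_2\ge e^{-O(t)}$.
\end{claim}
\begin{proof}
Take $J,z$ as in Lemma~\ref{local}, and let $Q$ be a uniformly random subset of $J$. For $y\in[k]^{[n]\setminus Q}$, put
\[
 L(y)=\{\chi\in\widehat\Gamma^Q:|\langle f_y,\chi\rangle|\ge\eps/4\}.
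\]
Let $y,y'$ be conditionally independent random extensions of $z$ to $[n]\setminus Q$. With probability at least $\eps/2$, some $\chi$ has $|\langle f_z,\chi\rangle|\ge\eps/2$, and then $\chi|_Q\in L(y)$ with probability at least $\eps/4$. Thus $L(y)$ meets $L(y')$ with probability at least $\eps^3/32$. Note that, given $Q$, the pair $(y,y')$ is a step of $T_\rho$ for a constant $\rho<1$.

By Lemma~\ref{few}, $L(y)$ is covered by $e^{O(t)}$ balls of radius $O(t)$ centred in $L(y)$. Choosing one centre at random for each $Q$ and $y$, we find labels $\chi^y\in L(y)$ such that, with probability $e^{-O(t)}$, both $\chi^y$ and $\chi^{y'}$ exist and they are at distance $O(t)$. They then agree on a uniformly random $I\subset Q$ with probability $e^{-O(t)}$.

For fixed $Q$ and $I$, the sets $E_\chi=\{y:\chi^y|_I=\chi\}$ are disjoint. So by \eqref{hyper}, the probability of agreement is
\[
 \sum_\chi\langle T_\rho1_{E_\chi},1_{E_\chi}\rangle\le\sum_\chi\PP(E_\chi)^{2/p}\le\max_\chi\PP(E_\chi)^{2/p-1}.
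\]
Hence $\E_{Q,I}\max_\chi\PP(E_\chi)\ge e^{-O(t)}$. The claim follows, since $\|P_I(\overline\chi f)\|_1\ge\PP(E_\chi)\eps/4$.
\end{proof}

We now have $\eta=e^{-O(t)}$ and a family $\mathcal G$ of sets, of $\beta$-random probability at least $\eta$, such that each $I\in\mathcal G$ has a character $\chi^I\in\widehat\Gamma^I$ with $\|P_I(\overline{\chi^I}f)\|_2\ge\eta$. Members of $\mathcal G$, and of its subfamilies, will be sampled from the conditioned $\beta$-random law. Let $d(I,I')$ be the number of \emph{conflicts}, that is, of $i\in I\cap I'$ with $\chi^I_i\ne\chi^{I'}_i$.

For $I\in\mathcal G$, we have $|\langle f,\chi^Iu_I\rangle|\ge\eta$ for a unit vector $u_I$ that does not depend on the coordinates in $I$. Averaging first over the conflicts gives $|\langle\chi^Iu_I,\chi^{I'}u_{I'}\rangle|\le e^{-c\,d(I,I')}$. By \eqref{bessel}, there is $D=O(t)$ such that any list of more than $2\eta^{-2}$ members of $\mathcal G$ includes two with $d\le D$. So two independent members have $d\le D$ with probability at least some $\zeta=e^{-O(t)}$.

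Pick $I_0\in\mathcal G$ at random and let $\mathcal N=\{I\in\mathcal G:d(I,I_0)\le D\}$, so that $\E\,\PP(\mathcal N\mid\mathcal G)^2\ge\zeta^2$. Call a pair $I,I'$ \emph{bad} if $d(I,I')>D'$. A bad pair lies in $\mathcal N$ only if $I_0$ contains at most $2D$ of its conflicts. For a suitable $D'=O(t)$, this has probability at most
\[
 \eta^{-1}2^{2D}(1-\beta/2)^{D'}\le\beta\zeta^2/32.
\]
We may therefore fix $I_0$ so that $\PP(\mathcal N\mid\mathcal G)\ge\zeta/2$ and a random pair from $\mathcal N$ is bad with probability at most $\beta/16$.

Let $X$ be the set of coordinates that lie in a random $I\in\mathcal N$ with probability less than $\beta/2$. By Jensen's inequality,
\[
 e^{-\beta|X|/2}\le\E_{I\in\mathcal N}\,e^{-|I\cap X|}\le e^{O(t)}e^{-(1-1/e)\beta|X|},
\]
so $|X|=O(t)$. Define a character $\chi$ by letting $\chi_i$ be a most likely value of $\chi^I_i$ among the $I\in\mathcal N$ containing $i$ (and arbitrary if there are none).

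With probability at least $1/2$, a random $I\in\mathcal N$ forms a bad pair with at most a $\beta/8$ fraction of $\mathcal N$; consider such an $I$. Each $i\in I\setminus X$ with $\chi^I_i\ne\chi_i$ is a conflict between $I$ and a random $I'\in\mathcal N$ with probability at least $\beta/4$. Counting conflicts over pairs that are not bad, there are at most $8D'/\beta$ such $i$. So $\chi^I$ differs from $\chi|_I$ in $O(t)$ places. A uniformly random $I^*\subset I$ avoids these places with probability $e^{-O(t)}$, and then
\[
 \|P_{I^*}(\overline\chi f)\|_2=\|P_{I^*}(\overline{\chi^I}f)\|_2\ge\eta.
\]
Removing the conditioning on $\mathcal N$ makes $I^*$ a $(\beta/2)$-random set, so
\[
 \langle T_{1-\beta/2}(\overline\chi f),\overline\chi f\rangle=\E\|P_{I^*}(\overline\chi f)\|_2^2\ge e^{-O(t)}.
\]
Degrees above $Ct$ contribute at most $(1-\beta/2)^{Ct}$ to the left side. Hence $\chi$ is $Ct$-heavy for large enough $C$.
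\end{proof}

A heavy character is determined only up to changes in a few coordinates. Symmetry lets us correct these.

\begin{lemma}\label{syminv}
Let $G\le S_n$ be transitive, let $f_1,\dots,f_r$ be $1$-bounded with $f_1$ invariant under $G$, and let $C\le t\le c\log n$. If $|\Lambda(f_1,\dots,f_r)|\ge e^{-ct}$, then $f_1$ has a $t$-heavy character whose $G$-orbit has size at most $e^t$.
\end{lemma}
\begin{proof}
Let $s=t/(K+3)$, with $K$ as in Lemma~\ref{few}, and let $N=\lfloor2e^{2s}\rfloor\le e^t$. Theorem~\ref{inverse} gives an $s$-heavy character $\chi$, and all its translates under $G$ are $s$-heavy too. Join two translates if their distance is at most $Ks$. By Lemma~\ref{few}, this graph has independence number at most $N$. So it has at most $N$ components, each of diameter less than $2N$.

The stabiliser $G_0$ of the component of $\chi$ has index at most $N$, so its orbits on $[n]$ have size at least $n/N$. On each of these orbits, let $\chi^*$ be constantly equal to a most frequent value of $\chi$. Then $G_0$ fixes $\chi^*$, and the set $E$ where $\chi$ and $\chi^*$ differ satisfies
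\[
 |E|\le\E_{g\in G_0}\dist(\chi,g\chi)\le2NKs.
\]
Since $\E_{g\in G_0}|E\cap gE|\le N|E|^2/n<(N+1)^{-2}$, there are $N+1$ pairwise disjoint $G_0$-translates of $E$. The corresponding translates of $\chi$ are at pairwise distance $2|E|$, so $2|E|\le Ks$ by Lemma~\ref{few}. Multiplication by $\chi\overline{\chi^*}$ preserves norms and raises degrees by at most $|E|$. Hence $\chi^*$ is $(s+|E|)$-heavy, and so $t$-heavy.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to prove Theorem~\ref{count}, which we do in three steps.
\begin{enumerate}
\item Use Lemma~\ref{syminv} to write $\Lambda(1_\A)$ as a sum, over a group $W$ of characters, of counts involving only smoothed functions.
\item Replace each of these counts by a Gaussian integral.
\item Recognise the new sum as an average of nonnegative integrals, indexed by the zero-sum $r$-tuples in the dual of $W$, and bound it from below.
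\end{enumerate}
For the last step we need a supply of zero-sum tuples.

\begin{lemma}\label{zerosum}
Let $V$ be a finite abelian group with $rV=0$, and let $X\subset V$ have density at least $\beta$, where $0<\beta\le1/2$. Then at least a $\beta^{O_r(1)}$ fraction of the solutions of $h_1+\dots+h_r=0$ lie in $X^r$.
\end{lemma}
\begin{proof}
For $r=2$ the solutions are the pairs $(h,h)$, so assume $r\ge3$. Then $r$ has a divisor $s$ that is $4$ or an odd prime. By the theorems of Croot, Lev and Pach~\cite{clp} and of Ellenberg and Gijswijt~\cite{eg}, every subset of $(\Z/s\Z)^N$ of density at least $C_se^{-c_sN}$ contains three distinct points $y+u,y-u,y$. As $2u\ne0$, some coordinate of $u$ is a unit.

We average in the manner of Varnavides~\cite{varnavides}. Take $N=O_r(\log(1/\beta))$ so that density $\beta/2$ suffices above. Choose a uniformly random affine map $(\Z/s\Z)^N\to V/sV$, and lift the image of each point to $V$ uniformly and independently. With probability at least $\beta/2$, the preimage of $X$ has density at least $\beta/2$, and so contains one of the at most $s^{2N}$ triples above. Each such triple maps to a uniform element of
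\[
 \{(a,b,c)\in V^3:a+b-2c\in sV\}.
\]
Hence $X^3$ has density $\beta^{O_r(1)}$ in this group.

Form an $r$-tuple by listing $a$ and $b$ each $r/s$ times, and $c$ in the remaining $r-2r/s\ge1$ positions. This gives a group $U$ of zero-sum tuples in which $X^r$ has density $\beta^{O_r(1)}$. If position $j$ carries $a$ or $b$, and position $j'$ carries $c$, then $U$ projects onto $V^2$ in positions $j,j'$.

Suppose that a group $U\le V^r$ has this last property. Enlarge it to $U'$ by adjoining, for all $v\in V$, the tuple with $v$ in position $j$, with $-v$ in position $j'$, and with zeros elsewhere. For uniform $h\in U$, let $\tau(w)$ and $\tau'(w)$ be the probabilities, given $h_j+h_{j'}=w$, that $h\in X^r$ and that $h_j,h_{j'}\in X$, respectively. A uniform element of $U'$ is obtained by resampling the uniform pair $(h_j,h_{j'})$ given its sum. So the density of $X^r$ in $U'$ is at least $\E\tau\tau'\ge\E\tau^2\ge(\E\tau)^2$.

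The available pairs $j,j'$ form a connected graph on $[r]$. Thus $r-1$ enlargements, each at worst squaring the density, produce the group of all zero-sum tuples.
\end{proof}

We next set up the Gaussian model. Choose $\xi\colon[k]\to\R^{k-1}$ with mean zero and identity covariance under $\mu$. Every function $g$ on $\KN$ can be written uniquely as $g^\circ(\xi(x_1),\dots,\xi(x_n))$, with $g^\circ$ affine in each of its $n$ vector arguments. The map $g\mapsto g^\circ$ is an isometry into Gaussian $L^2$, and $(T_\rho g)^\circ=U_\rho g^\circ$, where $U_\rho$ is the Ornstein--Uhlenbeck operator.

Let $\Sigma$ be the covariance matrix of $(\xi(a_1),\dots,\xi(a_r))$ under $\nu$. By (P1), it is positive definite. So we may fix $\lambda\in(0,1)$ and write
\[
 \Sigma=\lambda^2\Sigma'+(1-\lambda^2)\mathrm{Id},
\]
where $\Sigma'$ is positive definite and has identity diagonal blocks. Let $z^1,\dots,z^r$ be centred Gaussian vectors whose $n$ columns are independent with covariance $\Sigma$. Let $\Lambda'(\phi_1,\dots,\phi_r)$ be the expectation of $\prod_j\phi_j(z^j)$ when $\Sigma$ is replaced by $\Sigma'$. Then
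\begin{equation}\label{ou}
 \E\prod\nolimits_j\phi_j(z^j)=\Lambda'(U_\lambda\phi_1,\dots,U_\lambda\phi_r).
\end{equation}
Chen, Dafnis and Paouris~\cite[Theorem~1]{cdp} showed that if the eigenvalues of $\Sigma'$ lie in $[p_0,p_1]$, with $p_0>0$, then all nonnegative $\phi_j$ satisfy
\begin{equation}\label{holder}
 \prod\nolimits_j\|\phi_j\|_{p_0}\le\Lambda'(\phi_1,\dots,\phi_r)\le\prod\nolimits_j\|\phi_j\|_{p_1}.
\end{equation}
We may take $p_0\le1$ and $p_1<r$. Indeed, by Cauchy--Schwarz the eigenvalues are at most $r$, and equality would force nonzero linear functionals of different blocks to coincide, contrary to positive definiteness.

\begin{proof}[Proof of Theorem~\ref{count}]
Let $f=1_\A$ be invariant under the transitive group $G$, and write $m=m(n)$. Fix an integer $L$ with $\lambda^L\le e^{-3}$. Choose a small constant $\delta\le\min(1/4,1-\lambda)$, and then a constant $c_1>0$ that is small in terms of $\delta$. Put
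\[
 t=\lfloor c_1\log m\rfloor,\qquad d=Lt,\qquad B=e^{3\sqrt\delta\,d}.
\]
We may assume that $m$, and hence $n\ge m$, is large, and that $\alpha\ge e^{-t}$. Below, only constants written $c_\delta$ depend on $\delta$. Our errors will have the form $O(B^Ce^{-ct})$ or $e^{O(t)}n^{-c_\delta}$. By the choice of $\delta$ and then of $c_1$, each is at most a fixed negative power of $m$. We write $\approx$ for equality up to such errors.

Call a character \emph{tame} if its $G$-orbit has size at most $e^t$. Let $W$ be the group generated by the tame characters that are $t$-heavy for $f$; it is $G$-invariant.

\begin{claim}\label{code}
We have $|W|\le\exp(n^{1/4})$. If $\chi\in W$, and $\chi'\ne\chi$ is tame or belongs to $W$, then $\dist(\chi,\chi')\ge\sqrt n$. Moreover, $\chi(x^1)\cdots\chi(x^r)=1$ whenever $\chi\in W$ and all columns lie in $\HH$.
\end{claim}
\begin{proof}
Consider a $G$-invariant group generated by $N$ characters; its order is at most $r^N$. If it has an element of weight $w>0$, then by transitivity we can list at least $n/w$ translates of that element, each nontrivial in a coordinate where the earlier ones are trivial. These generate at least $2^{n/w}$ elements, so $w\ge n/(N\log_2r)$.

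Applied to the group generated by two tame orbits, this shows that distinct tame characters are at distance at least $\sqrt n$. By Lemma~\ref{few}, at most $2e^{2t}$ of them are $t$-heavy, which bounds $|W|$. Applying it to the group generated by $W$ and one more tame orbit gives the second assertion.

For the last assertion we may assume that $\chi$ is tame, and we must show that $\prod_i\chi_i(\gamma)=1$. This is clear if $q=1$, as then $\gamma=0$. Otherwise, let $N\le e^t$ be the index of the stabiliser of $\chi$, and let $O$ be an orbit of that stabiliser on $[n]$. Then $N|O|$ is the index in $G$ of a subgroup that fixes a point, so $n$ divides $N|O|$. For each prime $p\mid q$, it follows that $|O|$ is divisible by a power of $p$ that is at least $m/N\ge q$. Hence $q$ divides $|O|$. As $\chi$ is constant on each $O$ and $q\gamma=0$, we are done.
\end{proof}

For $h\in\widehat W$, define
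\[
 f_h=\sum_{\chi\in W}h(\chi)\,\overline\chi f.
\]
The sum $\sum_\chi h(\chi)\overline{\chi(x)}$ equals $|W|$ if $h$ is evaluation at $x$, and vanishes otherwise. So for $0\le\rho\le1-\delta$, Lemma~\ref{decay}(i) and Claim~\ref{code} give
\begin{equation}\label{bounded}
 0\le T_\rho f_h\le\sum_{\chi\in W}h(\chi)T_\rho\overline\chi\le1+|W|e^{-c_\delta\sqrt n}\le2.
\end{equation}

We want to smooth at a constant noise rate without disturbing the low degrees. Let $\rho_0,\dots,\rho_d$ be the extremal points of the degree $d$ Chebyshev polynomial, rescaled to $[0,1-\delta]$. Lagrange interpolation gives coefficients $b_l$ with $\sum_lb_l\rho_l^j=1$ for $0\le j\le d$. These alternate in sign, so $\sum_l|b_l|$ is the value of the rescaled polynomial at $1$. This is at most $((1+\sqrt\delta)/(1-\sqrt\delta))^d\le B$. Thus
\[
 M=\sum\nolimits_lb_lT_{\rho_l}
\]
is the identity on degrees up to $d$. Set $F_\chi=M(\overline\chi f)$, so that $|F_\chi|\le B$. By \eqref{bounded}, $|Mf_h|\le2B$. Parseval's identity on $\widehat W$ now gives
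\begin{equation}\label{parseval}
 \sum_{\chi\in W}\|F_\chi\|_2^2\le4B^2,\qquad\sum_{\chi\in W}\|T_\lambda(\overline\chi f)\|_2^2\le4.
\end{equation}
Let $S=\{\chi\in W:\|F_\chi\|_2\ge e^{-t}\}$. This set is $G$-invariant, and $|S|\le4B^2e^{2t}$. It contains the trivial character because $\alpha\ge e^{-t}$; in particular, $S=W$ when $r=2$.

\begin{claim}\label{decompose}
$\Lambda(f)\approx\sum_{\chi\in S}\Lambda(F_\chi)$.
\end{claim}
\begin{proof}
Let $f^*=\sum_{\chi\in W}\chi F_\chi$. This function is $G$-invariant. Also $|f^*|\le2B$, since $f^*(x)=Mf_h(x)$ when $h$ is evaluation at $x$.

Let $\chi'$ be tame. For $\chi\in W\setminus\{\chi'\}$, Lemma~\ref{decay}(i) and Claim~\ref{code} give
\[
 \|(\overline{\chi'}\chi F_\chi)^{\le t}\|_2\le2^t\|T_{1/2}(\overline{\chi'}\chi F_\chi)\|_2\le2^tBe^{-c_\delta\sqrt n}\le e^{-t}/|W|.
\]
If $\chi'\in W$, then $F_{\chi'}$ agrees with $\overline{\chi'}f$ in degrees up to $t$. If $\chi'\notin W$, then $\chi'$ is not $t$-heavy for $f$. In both cases $\|(\overline{\chi'}(f-f^*))^{\le t}\|_2\le2e^{-t}$. So the $1$-bounded function $(f-f^*)/3B$ has no tame $t$-heavy character. Replacing one argument at a time, Lemma~\ref{syminv} gives $|\Lambda(f)-\Lambda(f^*)|\le r(3B)^re^{-ct}$.

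Now expand $\Lambda(f^*)$. By Lemma~\ref{decay}(ii), the terms whose $r$ characters are not all equal contribute at most $|W|^rB^re^{-c_\delta\sqrt n}$. By the last part of Claim~\ref{code}, the other terms sum to $\sum_{\chi\in W}\Lambda(F_\chi)$.

It remains to discard $W\setminus S$, so let $r\ge3$. For $1$-bounded $g$, apply H\"older's inequality to the three functions $|g(x^j)g(x^{j'})|^{1/2}$ with $1\le j<j'\le3$. Together with \eqref{pair} and \eqref{hyper}, this gives
\[
 |\Lambda(g)|\le\bigl\langle A|g|^{3/2},|g|^{3/2}\bigr\rangle\le\bigl\||g|^{3/2}\bigr\|_p^2\le\|g\|_2^{4/p}
\]
for a constant $p\in[4/3,2)$. Since $4/p>2$, \eqref{parseval} yields $\sum_{\chi\in W\setminus S}|\Lambda(F_\chi)|\le4B^{r+2}e^{-ct}$.
\end{proof}

The next claim is an instance of the invariance principle of Mossel, O'Donnell and Oleszkiewicz~\cite{moo}. We include the argument to show the dependence on $|S|$.

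\begin{claim}\label{coupling}
There are $\eps=e^{O(t)}n^{-c_\delta}$ and a coupling of $(x^1,\dots,x^r)\sim\nu^n$ with $(z^1,\dots,z^r)$ such that $\E|g(x^j)-g^\circ(z^j)|\le\eps$ for all $j$, whenever $g$ is $F_\chi$ or $T_\lambda(\overline\chi f)$ with $\chi\in S$.
\end{claim}
\begin{proof}
Collect the $2r|S|=e^{O(t)}$ values $g(x^j)$ into a vector $X$, and the values $g^\circ(z^j)$ into $X^\circ$. Any coupling of $X$ and $X^\circ$ extends to the underlying variables. So by Kantorovich--Rubinstein duality, it suffices to bound $|\E\Phi(X)-\E\Phi(X^\circ)|$ for $1$-Lipschitz $\Phi$.

Truncating each $g$ at degree $D$ costs $e^{O(t)}(1-\delta)^D$. Convolving $\Phi$ with a Gaussian of covariance $s^2\,\mathrm{Id}$ costs $e^{O(t)}s$, and makes its third directional derivatives $O(s^{-2})$.

Write the truncated vector as $\Delta_i$ plus a vector not depending on column $i$, where $\Delta_i$ is linear in the variables of that column. Then $\sum_i\E\|\Delta_i\|^2\le De^{O(t)}$. Since $G$ permutes our functions and is transitive on $[n]$, each term of this sum is at most $De^{O(t)}/n$.

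Now replace the columns $(\xi(x^1_i),\dots,\xi(x^r_i))$ by their Gaussian counterparts, one at a time. The first two moments agree, so by Taylor's theorem step $i$ costs $O(s^{-2})$ times the sum of the values of $\E\|\Delta_i\|^3$ before and after it. At every stage, each entry of $\Delta_i$ is a multilinear polynomial of degree at most $D$ in independent vectors, each distributed as $\xi$ or as a standard Gaussian. Its $L^2$-norm is the same at every stage, and by hypercontractivity its $L^3$-norm is at most $C^D$ times as large~\cite[Section~3]{moo}. By Minkowski's inequality, $\E\|\Delta_i\|^3\le C^{3D}(\E\|\Delta_i\|^2)^{3/2}$. The total error is therefore
\[
 e^{O(t)}\bigl((1-\delta)^D+s+s^{-2}e^{O(D)}n^{-1/2}\bigr).
\]
Take $s=n^{-1/10}$, and let $D$ be a small constant multiple of $\log n$.
\end{proof}

The polynomials $g^\circ$ need not inherit positivity from $g$, but the coupling gives a substitute that does. Define $Qg(z)=\E[g(x^1)\mid z^1=z]$. This operator preserves means and pointwise bounds, and does not increase $L^2$-norms. Put $\psi_\chi=QT_\lambda(\overline\chi f)$ for $\chi\in W$; these functions are $1$-bounded.

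\begin{claim}\label{gauss}
$\sum_{\chi\in S}\Lambda(F_\chi)\approx\sum_{\chi\in W}\Lambda'(\psi_\chi,\dots,\psi_\chi)$.
\end{claim}
\begin{proof}
For $\chi\in S$, let $\phi_\chi$ be $F_\chi^\circ$ composed with the nearest-point map onto the disc of radius $B$ about $0$. By Claim~\ref{coupling}, both $\E|F_\chi(x^j)-\phi_\chi(z^j)|$ and $\|\phi_\chi-F_\chi^\circ\|_1$ are at most $\eps$. So \eqref{ou} gives
\[
 \Lambda(F_\chi)=\Lambda'(U_\lambda\phi_\chi,\dots,U_\lambda\phi_\chi)+O(B^r\eps).
\]
Claim~\ref{coupling} also gives $\|\psi_\chi-(T_\lambda(\overline\chi f))^\circ\|_1\le\eps$. As $F_\chi-\overline\chi f$ has no terms of degree at most $d$,
\[
 \|U_\lambda\phi_\chi-\psi_\chi\|_1\le2\eps+\|T_\lambda(F_\chi-\overline\chi f)\|_2\le2\eps+2Be^{-3t}.
\]
Replacing $\Lambda(F_\chi)$ by $\Lambda'(\psi_\chi,\dots,\psi_\chi)$ for every $\chi\in S$ thus costs
\[
 O\bigl(|S|B^r(\eps+e^{-3t})\bigr)=O\bigl(B^{r+2}(e^{2t}\eps+e^{-t})\bigr).
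\]

If $\chi\in W\setminus S$, then $r\ge3$ and $\|\psi_\chi\|_2\le\|F_\chi\|_2+\lambda^d\le2e^{-t}$. Taking $2\le p_1<r$ in \eqref{holder}, we get $|\Lambda'(\psi_\chi,\dots,\psi_\chi)|\le\|\psi_\chi\|_2^{2r/p_1}$. The exponent exceeds $2$, so by \eqref{parseval} these terms sum to $O(e^{-ct})$.
\end{proof}

To finish, put
\[
 \Psi_h=QT_\lambda f_h=\sum_{\chi\in W}h(\chi)\psi_\chi\qquad(h\in\widehat W).
\]
Writing $\widehat W$ additively, Claims~\ref{decompose} and~\ref{gauss} and orthogonality of characters give
\[
 \Lambda(f)\approx\E_{h_1+\dots+h_r=0}\;\Lambda'(\Psi_{h_1},\dots,\Psi_{h_r}).
\]
By \eqref{bounded}, each $\Psi_h$ takes values in $[0,2]$, so every term on the right is nonnegative. The means of the $\Psi_h$ average to $\alpha$, so the set $X=\{h:\E\Psi_h\ge\alpha/2\}$ has density at least $\alpha/4$. For $h\in X$, we have $\|\Psi_h\|_{p_0}\ge(\alpha/4)^{1/p_0}$. By \eqref{holder}, each term with $h_1,\dots,h_r\in X$ is at least $(\alpha/4)^{r/p_0}$. Since $r\widehat W=0$, Lemma~\ref{zerosum} shows that these form at least an $(\alpha/4)^{O(1)}$ fraction of the terms. The right side is therefore at least $(\alpha/2)^C$, as required.
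\end{proof}

\section{Conclusion}\label{sec:conc}

For a hypergraph in the usual sense, with no repeated letters, Theorem~\ref{main} says that $s_\HH(n)$ either does not tend to zero or is $n^{-\Theta(1)}$. In particular, the construction by runs rules out the bound $\exp(-cn^\delta)$ on the density that was asked for in~\cite{ekns}. Our argument gives a very small exponent $c$, and we have not determined the right one.

When letters may be repeated, it is natural to ask which $\HH$ have $s_\HH(n)$ smaller than every power of $n$. Ellis and Narayanan~\cite{en} conjectured a stretched exponential bound for $3$-wise intersecting families. We would guess that the general answer depends on whether the link of every letter supports a probability measure with all marginals $\mu$.

Lastly, we have treated conditions that do not depend on the order of the $r$ vectors. Ordered conditions $\HH\subset[k]^r$ include progressions of any length with restricted common differences. For these, Lemma~\ref{moves} fails, and polynomial phases of higher degree enter alongside characters. A classification in that generality would be very interesting.

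\end{document}
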